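\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{On isodiametric inequalities for indefinite forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how large a set can be if an indefinite form is bounded on its differences. This is the extremal problem behind Blichfeldt's principle in the geometry of numbers. We solve it for quadratic forms of Lorentzian and of split signature in every dimension. In particular, cylinders have the largest volume among subsets of Minkowski space with given timelike and spacelike diameters. The main step is a sharp isodiametric inequality for spacelike graphs, valid in every codimension. We also solve the problem for the product of two norms, and so prove that the constant found by Spohn in 1968 is optimal among all measurable sets. For the product of $k$ linear forms we show that the largest volume has order $\pi^{k}/\sqrt{k}$.
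\end{abstract}

\maketitle

\section{Introduction}

The classical isodiametric inequality says that every measurable $E\subset\R^{n}$ satisfies
\begin{equation}\label{classical}
|E|\leq 2^{-n}v_{n}\sup_{x,y\in E}|x-y|^{n},
\end{equation}
where $v_{n}$ is the volume of the unit ball. More generally, for a continuous function $F$ on $\R^{d}$ which is homogeneous of degree $\gamma>0$, put
\[
V(F)=\sup\{|E|:\ |F(z-w)|\leq1\ \text{ for all } z,w\in E\}.
\]
By scaling, $V(F)$ is the best constant in
\begin{equation}\label{general}
|E|\leq V(F)\sup_{z,w\in E}|F(z-w)|^{d/\gamma}.
\end{equation}
Blichfeldt \cite{Blichfeldt} showed that a set whose measure exceeds the determinant of a lattice contains two distinct points whose difference lies in the lattice. Hence every lattice of determinant less than $V(F)$ has a nonzero point with $|F|\leq 1$, and $V(F)$ is the exact limit of this argument.

If the body $K=\{|F|\leq1\}$ is convex and symmetric, the Brunn--Minkowski inequality gives $V(F)=2^{-d}|K|$. The classical nonconvex bodies in the geometry of numbers come from indefinite quadratic forms, from simultaneous approximation, and from products of linear forms. All of them have infinite volume, so this argument gives no bound. We consider these three families in the following questions. For the first two, let $\R^{n,m}$ denote $\R^{n}\times\R^{m}$ with the form $Q(x,t)=|x|^{2}-|t|^{2}$.

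\medskip

\noindent{\bf Question 1.} Let $\Sigma\subset\R^{n,m}$ be an $n$-dimensional spacelike graph with $Q(z-w)\leq D^{2}$ for all $z,w\in\Sigma$. Is its induced volume at most that of a flat ball of diameter $D$?

Theorem \ref{spacelike} shows that it is. The case $m=0$ is \eqref{classical}. The closest earlier result is due to Chen, Li, Xi and Xu \cite{CLXX}, who proved the corresponding bound for graphs symmetric about the origin and deduced Blaschke--Santal\'o inequalities from it. We remove the symmetry assumption by a symmetrisation based on optimal transport.

\medskip

\noindent{\bf Question 2.} What is $V(Q)$?

Here $E$ need not be bounded, and Steiner symmetrisation in a timelike or spacelike direction can destroy the constraint. We prove that if $E\subset\R^{n,1}$ and $-T^{2}\leq Q(z-w)\leq D^{2}$ for all $z,w\in E$, then
\[
|E|\leq T\,v_{n}(D/2)^{n}.
\]
We also treat $m=n$. In both cases
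\begin{equation}\label{productballs}
V(Q)=2^{-n-m}v_{n}v_{m}.
\end{equation}
Sharp Lorentzian inequalities of isoperimetric type were proved by Bahn and Ehrlich \cite{BE} and by Cavalletti and Mondino \cite{CM}. We know of no earlier treatment of the isodiametric problem in this setting.

\medskip

\noindent{\bf Question 3.} What is $V(F)$ for $F(x_{0},\dots,x_{n})=|x_{0}|\max_{1\leq j\leq n}|x_{j}|^{n}$?

This form governs simultaneous Diophantine approximation. Using the calculus of variations, Spohn \cite{Spohn} (see also \cite{Nowak}) found a region which gives
\begin{equation}\label{spohn}
V(F)\geq n\,2^{n+1}\int_{0}^{1}\frac{w^{n-1}}{(1+w)^{n}(1+w^{n})}\,dw .
\end{equation}
We are not aware of an earlier proof that no measurable set does better. We prove that equality holds in \eqref{spohn}. More generally, we find $V(F)$ and an optimiser for $F(x,y)=\|x\|^{a}\|y\|^{b}$ on $\R^{a}\times\R^{b}$, with arbitrary norms.

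\medskip

\noindent{\bf Question 4.} How does $V(x_{1}x_{2}\cdots x_{k})$ grow with $k$?

Minkowski's convex set, which is also one of the sets used in Lenstra's criterion for Euclidean number fields \cite{Lenstra}, has measure $k^{k}/k!$. This is of order $e^{k}/\sqrt{k}$. We show that the true order is $\pi^{k}/\sqrt{k}$, and we determine the constant up to a factor $2/\sqrt3+o(1)$.

\medskip

Section 2 answers Question 1. Section 3 treats Question 2, in Theorems \ref{lorentz} and \ref{split}. Section 4 treats Questions 3 and 4, in Theorems \ref{norms} and \ref{lower}. We do not prove \eqref{productballs} for the remaining signatures, we do not find the exact constant for three or more factors, and we do not classify all optimisers.

All sets are Lebesgue measurable, and $|\cdot|$ denotes Lebesgue measure or the Euclidean norm. The bilinear form of $Q$ is $\langle(x,t),(y,r)\rangle=x\cdot y-t\cdot r$. By inner regularity it is enough to prove upper bounds for compact sets, and we use this without comment.

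\section{Isodiametric inequalities for spacelike sets}

We call $\Sigma\subset\R^{n,m}$ \emph{spacelike} if $Q(z-w)\geq0$ for all $z,w\in\Sigma$. Equivalently, $\Sigma$ is the graph of a $1$-Lipschitz map $f:\Omega\to\R^{m}$ with $\Omega\subset\R^{n}$. Its induced volume is
\[
\Vol(\Sigma)=\int_{\Omega}J_{f}\,dx,\qquad J_{f}=\sqrt{\det(I-Df^{\top}Df)} .
\]
Here $Df$ is the derivative of any Lipschitz extension of $f$. Two extensions have the same derivative almost everywhere on $\Omega$.

\begin{theorem}\label{spacelike}
Let $\Sigma\subset\R^{n,m}$ be compact and spacelike, and suppose that $Q(z-w)\leq D^{2}$ for all $z,w\in\Sigma$. Then
\[
\Vol(\Sigma)\leq v_{n}(D/2)^{n}.
\]
Equality holds for a ball of diameter $D$ in any $n$-plane on which $Q$ is positive definite.
\end{theorem}

We need two lemmas. The first is the symmetric case.

\begin{lemma}[{\cite[Lemma 4.1]{CLXX}}]\label{symmetric}
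Let $Z\subset\R^{n,m}$ be compact and spacelike, with $Z=-Z$ and $Q\leq r^{2}$ on $Z$, where $r>0$. Then $\Vol(Z)\leq v_{n}r^{n}$.
\end{lemma}

The proof in \cite{CLXX} uses Li's solution \cite{Li} of the Dirichlet problem for maximal graphs. Section 3 needs only the case $m=1$, and for that case we give an elementary proof. It uses polarisation, with a standard way of selecting a maximiser; see \cite{BS}.

\begin{proof}[Proof for $m=1$]
We may take $r=1$. Let $Z$ be the graph of $f$ over $\Omega$, and let $B\supset\Omega$ be a closed ball centred at $0$. Let $\mathcal L$ be the set of odd $1$-Lipschitz functions on $B$. It is compact in $C(B)$. The odd part of a $1$-Lipschitz extension of $f$ lies in $\mathcal L$ and still extends $f$. So it suffices to show that
\[
I(u)=\int_{\{x\in B:\ |x|^{2}\leq1+u(x)^{2}\}}\sqrt{1-|\nabla u|^{2}}\,dx\leq v_{n}\qquad\text{for all } u\in\mathcal L .
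\]

The functional $I$ is upper semicontinuous. Indeed, let $u_{j}\to u$ in $\mathcal L$ and $\delta>0$. For large $j$ the domain of integration lies in $B_{\delta}=\{x\in B:|x|^{2}\leq1+u^{2}+\delta\}$. Also $\nabla u_{j}\to\nabla u$ weakly in $L^{2}$, and the integrand is concave in the gradient. Hence $\limsup I(u_{j})\leq\int_{B_{\delta}}\sqrt{1-|\nabla u|^{2}}$, and we let $\delta\to0$. We may therefore choose, among the maximisers of $I$, a function $u$ for which $\int_{B}u(x)x_{1}\,dx$ is largest.

Let $e$ be a unit vector with first coordinate $e_{1}>0$, and let $\sigma$ be the reflection in $e^{\perp}$. Define $u^{e}=\max(u,u\circ\sigma)$ where $x\cdot e\geq0$, and $u^{e}=\min(u,u\circ\sigma)$ where $x\cdot e\leq0$. Then $u^{e}\in\mathcal L$. For almost every $x$, the values of $(u,|\nabla u|)$ at $x$ and $\sigma x$ are either kept or exchanged. Since $|\sigma x|=|x|$, we get $I(u^{e})=I(u)$. Moreover,
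\[
\int_{B}(u^{e}-u)x_{1}\,dx=2e_{1}\int_{B\cap\{x\cdot e>0\}}\big(u(\sigma x)-u(x)\big)_{+}\,(x\cdot e)\,dx .
\]
By the choice of $u$ it follows that $u(\sigma x)\leq u(x)$ whenever $x\cdot e>0$. If $x\neq0$ and $x_{1}=0$, we let $e\to x/|x|$ and obtain $u(-x)\leq u(x)$. The same holds for $-x$, and $u$ is odd. Thus $u=0$ on $\{x_{1}=0\}$, and so $|u(x)|\leq|x_{1}|$.

Write $x=(x_{1},x')$ and put $\varphi=\sgn(x_{1})\sqrt{x_{1}^{2}-u^{2}}$. Both $x_{1}+u$ and $x_{1}-u$ are nondecreasing in $x_{1}$ and vanish at $x_{1}=0$, so $\varphi$ is nondecreasing in $x_{1}$. Almost everywhere on $\{|u|<|x_{1}|\}$ we have
\[
\partial_{1}\varphi=\frac{|x_{1}-u\,\partial_{1}u|}{\sqrt{x_{1}^{2}-u^{2}}}\geq\sqrt{1-(\partial_{1}u)^{2}}\geq\sqrt{1-|\nabla u|^{2}},
\]
because $(a-bc)^{2}-(a^{2}-b^{2})(1-c^{2})=(b-ac)^{2}$. Almost everywhere on $\{|u|=|x_{1}|\}$ we have $|\nabla u|=1$, so $\partial_1\varphi\geq\sqrt{1-|\nabla u|^{2}}$ there too. Finally, $|x|^{2}\leq1+u^{2}$ means $\varphi^{2}\leq1-|x'|^{2}$. Integrating first in $x_{1}$ gives
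\[
I(u)\leq\int_{|x'|\leq1}2\sqrt{1-|x'|^{2}}\,dx'=v_{n}. \qedhere
\]
\end{proof}

The set $\frac12(\Sigma-\Sigma)$ is symmetric, but in general it is not spacelike. The second lemma finds a large spacelike subset of it. The argument extends McCann's transport proof of the Brunn--Minkowski inequality \cite{McCann}. The view of an optimal plan as a spacelike graph comes from \cite{KMW}, and is also used in \cite{CLXX}. Here the transported measure itself lives on a curved graph, and the cost is indefinite.

\begin{lemma}\label{difference}
Let $\Sigma$ be the graph of a $\lambda$-Lipschitz map $f$ on a compact set, where $\lambda<1$, and suppose that $\Vol(\Sigma)>0$. Then there is a compact spacelike set $Z\subset\frac12(\Sigma-\Sigma)$ with $Z=-Z$ and $\Vol(Z)\geq\Vol(\Sigma)$.
\end{lemma}

\begin{proof}
\emph{Step 1: construction.} Let $\mu$ be the induced volume measure on $\Sigma$. Among the measures on $\Sigma\times\Sigma$ with both marginals equal to $\mu$, let $\pi$ minimise $\int\langle z,w\rangle\,d\pi$. After averaging $\pi$ with its image under $(z,w)\mapsto(w,z)$, we may assume that it is invariant under this exchange. The support $G$ of $\pi$ is compact. The support of an optimal plan for a continuous cost is cyclically monotone \cite{GM}, which here means that
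\begin{equation}\label{cyclic}
\sum_{i=1}^{l}\langle z_{i+1}-z_{i},w_{i}\rangle\geq0\qquad\text{whenever }(z_{i},w_{i})\in G,\quad z_{l+1}=z_{1}.
\end{equation}
Put $Z=\{\frac12(z-w):(z,w)\in G\}$. This set is compact and $Z=-Z$.

Take two points of $G$, and let $\Delta z$ and $\Delta w$ be the differences of their components. The case $l=2$ of \eqref{cyclic} gives $\langle\Delta z,\Delta w\rangle\leq0$. Hence
\begin{equation}\label{lipschitz}
Q(\Delta z-\Delta w)\geq Q(\Delta z)+Q(\Delta w)\geq\frac{1-\lambda^{2}}{2}\big(|\Delta z|^{2}+|\Delta w|^{2}\big).
\end{equation}
So $Z$ is spacelike. Let $p$ be the $\R^{n}$ component of $\frac12(z-w)$. The left side of \eqref{lipschitz} is at most $4|\Delta p|^{2}$. Therefore $(z,w)\mapsto p$ maps $G$ bijectively onto a compact set $\Omega'$, with a Lipschitz inverse $p\mapsto(z(p),w(p))$.

Write $z(p)=(x(p),f(x(p)))$ and $w(p)=(y(p),f(y(p)))$. Extend $x$, $y$ and $f$ to $\R^{n}$ with the same Lipschitz constants, and extend $z$ and $w$ by these formulas. Where the derivatives $A_{1}=Dz(p)$ and $A_{2}=Dw(p)$ exist, define bilinear forms on $\R^{n}$ by
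\[
g_{j}(\xi,\eta)=\langle A_{j}\xi,A_{j}\eta\rangle\quad(j=1,2),\qquad b(\xi,\eta)=-\langle A_{1}\xi,A_{2}\eta\rangle .
\]
We identify them with their matrices. Since $p\mapsto\frac12(z(p)-w(p))$ parametrises $Z$ as a graph over $\Omega'$,
\begin{equation}\label{volZ}
\Vol(Z)=\int_{\Omega'}\det\Big(\frac{g_{1}+g_{2}+b+b^{\top}}{4}\Big)^{1/2}dp .
\end{equation}

\emph{Step 2: the determinants of $g_{1}$ and $g_{2}$.} Let $\nu$ be the image of $\pi$ on $\Omega'$. For compact $K\subset\Omega'$, the marginal condition and the area formula give
\[
\nu(K)\leq\mu(z(K))\leq\int_{K}J_{f}(x(p))\,|\det Dx(p)|\,dp\leq\int_{K}\sqrt{\det g_{1}}\,dp .
\]
The last step uses the chain rule, which holds almost everywhere on $\{\det Dx\neq0\}$. The same bound holds with $g_{2}$. Thus $d\nu=\rho\,dp$, where
\begin{equation}\label{density}
\int_{\Omega'}\rho\,dp=\Vol(\Sigma),\qquad \rho^{2}\leq\min(\det g_{1},\det g_{2})\quad\text{a.e.}
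\end{equation}

\emph{Step 3: the form $b$.} Let $p$ be a density point of $\Omega'$ at which $z$ and $w$ are differentiable. Given $\xi_{1},\dots,\xi_{l}\in\R^{n}$, there are points $p+\varepsilon\xi_{i}+o(\varepsilon)$ in $\Omega'$. Apply \eqref{cyclic} to the corresponding points of $G$. The sum is unchanged if we subtract $w(p)$ from each $w_{i}$. Dividing by $\varepsilon^{2}$ and letting $\varepsilon\to0$, we get
\[
\sum_{i=1}^{l}b(\xi_{i}-\xi_{i+1},\xi_{i})\geq0,\qquad \xi_{l+1}=\xi_{1}.
\]
For $l=2$ this says that $b(\xi,\xi)\geq0$ for all $\xi$. Next let the $\xi_{i}$ run through finer and finer partitions of the closed curve $\xi\cos s+\eta\sin s$. In the limit we obtain $b(\xi,\eta)-b(\eta,\xi)\geq0$. Exchanging $\xi$ and $\eta$ shows that $b$ is symmetric, and so positive semidefinite.

Suppose also that $\rho(p)>0$ and that the pointwise bound in \eqref{density} holds at $p$. Then $g_{1}$ and $g_{2}$ are positive definite. So $Q$ is negative definite on the $Q$-orthogonal complement of the range of $A_{1}$. Write $A_{2}=A_{1}M+A'$, where $M$ is an $n\times n$ matrix and $A'$ takes values in this complement. Then $b=-g_{1}M$ and $g_{2}\leq M^{\top}g_{1}M$. Hence
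\[
(\det b)^{2}=(\det g_{1})^{2}(\det M)^{2}\geq\det g_{1}\det g_{2}\geq\rho^{4}.
\]
Minkowski's determinant inequality now gives
\[
\det(g_{1}+g_{2}+2b)^{1/n}\geq(\det g_{1})^{1/n}+(\det g_{2})^{1/n}+2(\det b)^{1/n}\geq4\rho^{2/n}.
\]
So the integrand in \eqref{volZ} is at least $\rho$ almost everywhere, and \eqref{density} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spacelike}]
Let $\Sigma$ be the graph of $f$ over $\Omega$. We may assume that $\Vol(\Sigma)>0$. For $0<\lambda<1$ let $\Sigma_{\lambda}$ be the graph of $\lambda f$. Then $\Vol(\Sigma_{\lambda})\geq\Vol(\Sigma)$, and on $\Sigma_{\lambda}-\Sigma_{\lambda}$ we have
\[
Q\leq D_{\lambda}^{2}:=D^{2}+(1-\lambda^{2})(\operatorname{diam}\Omega)^{2}.
\]
Apply Lemma \ref{difference} to $\Sigma_{\lambda}$. On the resulting set $Z$ we have $Q\leq(D_{\lambda}/2)^{2}$, so Lemma \ref{symmetric} gives
\[
\Vol(\Sigma)\leq\Vol(Z)\leq v_{n}(D_{\lambda}/2)^{n}.
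\]
Now let $\lambda\to1$. The statement about flat balls is immediate.
\end{proof}

\section{Isodiametric inequalities for quadratic forms}

\noindent{\it 1. Lorentzian signature}

\begin{theorem}\label{lorentz}
Let $n\geq1$ and $D,T>0$. Suppose that $E\subset\R^{n,1}$ satisfies
\[
-T^{2}\leq Q(z-w)\leq D^{2}\qquad\text{for all } z,w\in E.
\]
Then
\[
|E|\leq T\,v_{n}(D/2)^{n}.
\]
Equality holds for the cylinder $\{|x|\leq D/2,\ |t|\leq T/2\}$ and for its images under translations and Lorentz transformations. In particular $V(Q)=2^{-n}v_{n}$.
\end{theorem}

We first cut $E$ into spacelike slices, using only the lower bound on $Q$. The slices are level sets of the time separation from $E$. Such level sets are a standard tool in Lorentzian geometry; see for example \cite{CM}.

\begin{lemma}\label{slices}
Let $E\subset\R^{n,1}$ be compact and nonempty, with $Q(z-w)\geq-T^{2}$ for all $z,w\in E$. Then there are compact spacelike sets $\Sigma_{s}\subset E$, $0<s<T$, possibly empty, such that
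\[
|E|=\int_{0}^{T}\Vol(\Sigma_{s})\,ds .
\]
\end{lemma}

\begin{proof}
For $s\geq0$ and $x\in\R^{n}$ put
\[
u(s,x)=\min_{(y,r)\in E}\Big(r+\sqrt{s^{2}+|x-y|^{2}}\Big).
\]
This function is $1$-Lipschitz in $(s,x)$ and nondecreasing in $s$. At each point with $s>0$ it is touched from above by a smooth function whose gradient has length $1$. Hence
\begin{equation}\label{eikonal}
\partial_{s}u=\sqrt{1-|\nabla_{x}u|^{2}}\qquad\text{a.e.}
\end{equation}
Let $\Sigma_{s}$ be the intersection of $E$ with the graph of $u(s,\cdot)$. It is compact and spacelike.

Let $(x,t)\in E$. Taking $(y,r)=(x,t)$ shows that $u(0,x)\leq t$. By hypothesis $t-r\leq\sqrt{T^{2}+|x-y|^{2}}$ for every $(y,r)\in E$, so $t\leq u(T,x)$. For each $x$ we may therefore substitute $t=u(s,x)$, which gives
\[
|E|=\int_{\R^{n}}\int_{0}^{T}\chi_{E}(x,u(s,x))\,\partial_{s}u(s,x)\,ds\,dx .
\]
By \eqref{eikonal} and Fubini's theorem, this equals $\int_{0}^{T}\Vol(\Sigma_{s})\,ds$.
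\end{proof}

\begin{proof}[Proof of Theorem \ref{lorentz}]
Let $E$ be compact. Each $\Sigma_{s}$ in Lemma \ref{slices} lies in $E$, so $\Vol(\Sigma_{s})\leq v_{n}(D/2)^{n}$ by Theorem \ref{spacelike} with $m=1$. Integrating in $s$ gives the inequality. The cylinder satisfies the hypothesis and has the stated volume. Both facts are preserved by translations and Lorentz transformations.
\end{proof}

\medskip

\noindent{\it 2. Split signature}

\begin{theorem}\label{split}
Suppose that $E\subset\R^{n,n}$ satisfies $|Q(z-w)|\leq1$ for all $z,w\in E$. Then $|E|\leq4^{-n}v_{n}^{2}$. Equality holds for $\{|x|\leq\frac12,\ |t|\leq\frac12\}$.
\end{theorem}

Here we can apply the fibre symmetrisation of convex geometry \cite{McMullen} along null subspaces.

\begin{proof}
The case $n=1$ is contained in Theorem \ref{lorentz}, so let $n\geq2$. Let $E$ be compact with $|E|>0$, and let $B\supset E$ be a closed Euclidean ball centred at $0$.

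The nonempty compact subsets of $B$ which satisfy the hypothesis form a compact family in the Hausdorff metric. Measure is upper semicontinuous on this family, so it attains a maximum. If maximisers $K_{j}$ converge to $K$, then $|K_{j}\setminus K|\to0$ and $|K_{j}|=|K|$, so $\chi_{K_{j}}\to\chi_{K}$ in $L^{1}$. We may thus choose a maximiser $K$ for which $\int_{K}|z|^{2}dz$ is least.

Fix $U\in O(n)$ and let $W_{\pm}=\{(x,\pm Ux):x\in\R^{n}\}$. These subspaces are Euclidean orthogonal complements, and $Q$ vanishes on each. So $Q(a+b)=2\langle a,b\rangle$ for $a\in W_{+}$ and $b\in W_{-}$. Put $K_{a}=\{b\in W_{-}:a+b\in K\}$ and
\[
K'=\{a+\tfrac12(b_{1}-b_{2}):\ a\in W_{+},\ b_{1},b_{2}\in K_{a}\}.
\]
This is a compact subset of $B$. On the difference of two of its points, $Q$ takes the value
\[
\langle a-a',b_{1}-b_{1}'\rangle-\langle a-a',b_{2}-b_{2}'\rangle ,
\]
and each term has absolute value at most $\frac12$. So $K'$ satisfies the hypothesis.

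By the Brunn--Minkowski inequality, $|K'_{a}|\geq|K_{a}|$ for all $a$. Since $K$ is a maximiser, equality holds for almost every $a$. If equality holds and $|K_{a}|>0$, then $K_{a}$ and $-K_{a}$ are homothetic convex bodies, by the equality case for compact sets \cite{HO}. In that case $K_{a}$ has a centre of symmetry $c(a)$, and $K'_{a}=K_{a}-c(a)$. Therefore
\[
\int_{K'}|z|^{2}dz=\int_{K}|z|^{2}dz-\int_{\{|K_a|>0\}}|c(a)|^{2}\,|K_{a}|\,da .
\]
By the choice of $K$, the last integral vanishes. So, up to a null set, $K$ is invariant under $a+b\mapsto a-b$. This is the map $\sigma_{U}(x,t)=(U^{-1}t,Ux)$.

Let $K_{0}\subset K$ be the support of the measure $\chi_{K}\,dz$. Then $|K_{0}|=|K|$, and $K_{0}$ is invariant under every $\sigma_{U}$. Let $(x,t)\in K_{0}$ with $x\neq0$. Let $R$ be the reflection in $x^{\perp}$. As $n\geq 2$, we can choose $U$ with $Ux\perp t$. Then
\[
\sigma_{U}\sigma_{UR}(x,t)=(Rx,URU^{-1}t)=(-x,t).
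\]
So $(-x,t)\in K_{0}$, and the hypothesis gives $|x|\leq\frac12$. Since $\sigma_{I}$ exchanges $x$ and $t$, also $|t|\leq\frac12$ on $K_{0}$. Hence $|E|\leq|K_{0}|\leq4^{-n}v_{n}^{2}$. The product of balls satisfies the hypothesis and attains this value.
\end{proof}

\noindent{\bf Question.} For $n,m\geq2$, does $-T^{2}\leq Q\leq D^{2}$ on $E-E$ imply that $|E|\leq v_{n}v_{m}(D/2)^{n}(T/2)^{m}$? Theorem \ref{split} is the case $n=m$, $D=T$. Theorem \ref{spacelike} holds in every signature, but we have no analogue of Lemma \ref{slices} for $m\geq2$.

\section{Isodiametric inequalities for products of norms}

Let $k\geq2$ and $\R^{d}=\R^{d_{1}}\times\dots\times\R^{d_{k}}$. Each factor carries an arbitrary norm $\|\cdot\|$, whose unit ball has volume $\omega_{j}$. Put $\omega=\omega_{1}\cdots\omega_{k}$ and
\[
N(x)=\prod_{j=1}^{k}\|x_{j}\|^{d_{j}},\qquad h(t)=\prod_{j=1}^{k}\Big(2\cosh\frac{t_{j}}{d_{j}}\Big)^{-d_{j}}\quad(t\in\R^{k}).
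\]
We give each hyperplane $H_{c}=\{t_{1}+\dots+t_{k}=c\}$ the measure $dt_{1}\cdots dt_{k-1}$. A set $E$ is \emph{admissible} if $N(x-y)\leq1$ for all $x,y\in E$.

\medskip

\noindent{\it 1. The upper bound, and the sharp constant for two factors}

\begin{theorem}\label{norms}
We have
\begin{equation}\label{upper}
V(N)\leq\omega\int_{H_{0}}h .
\end{equation}
If $k=2$, equality holds. With $(d_{1},d_{2})=(a,b)$, an optimiser is
\[
E_{0}=\bigcup_{u\in\R}\big\{\|x_{1}\|^{a}\leq(1+e^{u/b})^{-b},\ \ \|x_{2}\|^{b}\leq(1+e^{-u/a})^{-a}\big\}.
\]
\end{theorem}

We begin with a rearrangement. In each factor it is the Brunn--Minkowski argument which Chen \cite[proof of Lemma 4.2]{Chen} used for the Euclidean norm.

\begin{lemma}\label{rearrange}
For every compact admissible set there is a compact admissible set of the same measure whose characteristic function depends only on $\|x_{1}\|,\dots,\|x_{k}\|$.
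\end{lemma}

\begin{proof}
Fix $j$. Replace each nonempty fibre in the $j$-th variable by the closed centred ball of the same measure. The new set has the same measure. It is compact, because the measure of the fibres is upper semicontinuous.

Suppose that fibres $A$ and $A'$ become balls of radii $r$ and $r'$. The Brunn--Minkowski inequality gives $|A-A'|\geq\omega_{j}(r+r')^{d_{j}}$, so $A-A'$ contains a vector of norm at least $r+r'$. Hence the new set is admissible. Do this for $j=1,\dots,k$ in turn. Each step keeps the symmetry obtained in the earlier ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norms}]
Let $E$ be as in the conclusion of Lemma \ref{rearrange}. Let $C$ be the closed set of $t\in\R^{k}$ such that the points with $\|x_{j}\|^{d_{j}}=e^{t_{j}}$ for all $j$ lie in $E$. Put $C_{c}=C\cap H_{c}$. Then
\[
|E|=\omega\int_{C}e^{t_{1}+\dots+t_{k}}\,dt=\omega\int_{\R}e^{c}\,|C_{c}|\,dc .
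\]
Let $t,t'\in C_{c}$. Choose corresponding points of $E$ whose components point in opposite directions in every factor. Admissibility gives
\[
1\geq\prod_{j=1}^{k}\big(e^{t_{j}/d_{j}}+e^{t'_{j}/d_{j}}\big)^{d_{j}}=e^{c}\,h\Big(\frac{t-t'}{2}\Big)^{-1}.
\]
Thus $\frac12(C_{c}-C_{c})\subset\{t\in H_{0}:h(t)\geq e^{c}\}$. By the Brunn--Minkowski inequality in dimension $k-1$,
\[
|E|\leq\omega\int_{\R}e^{c}\,|\{t\in H_{0}:h(t)\geq e^{c}\}|\,dc=\omega\int_{H_{0}}h .
\]
This proves \eqref{upper}.

Now let $k=2$. Define functions of $u\in\R$ by
\[
p=\frac{1}{1+e^{u/a}},\qquad q=\frac{1}{1+e^{-u/b}},\qquad r=(1-q)^{b/a},\qquad s=(1-p)^{a/b}.
\]
Then $E_{0}$ is the union of the sets $\{\|x_{1}\|\leq r(u),\ \|x_{2}\|\leq s(u)\}$. Direct calculation gives
\begin{equation}\label{identities}
\frac{ar'}{r}=-q,\quad\frac{bs'}{s}=p,\quad\frac{r(u)}{r(u)+r(-u)}=p(u),\quad\frac{s(u)}{s(u)+s(-u)}=q(u).
\end{equation}
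To see that $E_{0}$ is admissible we must show that
\[
\Phi(u,v)=a\log\big(r(u)+r(v)\big)+b\log\big(s(u)+s(v)\big)\leq0 .
\]
By \eqref{identities},
\[
\Phi(u,-u)=b\log\frac{1-q}{q}+a\log\frac{1-p}{p}=-u+u=0,
\]
and
\[
\partial_{u}\Phi(u,v)=p(u)\frac{s(u)}{s(u)+s(v)}-q(u)\frac{r(u)}{r(u)+r(v)} .
\]
The last expression vanishes at $v=-u$. It decreases in $v$, since $r$ decreases and $s$ increases. So $\partial_{u}\Phi>0$ for $u<-v$, and $\partial_{u}\Phi<0$ for $u>-v$. Hence $\Phi(u,v)\leq\Phi(-v,v)=0$.

It remains to compute the measure. The function $r^{a}s^{b}=h(u/2,-u/2)$ is even, and $p(u)+p(-u)=1$. Therefore
\[
|E_{0}|=\omega\int_{\R}r^{a}\,(s^{b})'\,du=\omega\int_{\R}r^{a}s^{b}\,p\,du=\frac{\omega}{2}\int_{\R}h\Big(\frac u2,-\frac u2\Big)du=\omega\int_{H_{0}}h. \qedhere
\]
\end{proof}

\begin{corollary}
Equality holds in \eqref{spohn} for every $n\geq1$.
\end{corollary}

\begin{proof}
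Take $a=1$, $b=n$ and the maximum norm, so that $\omega=2^{n+1}$. Theorem \ref{norms} gives
\[
V(F)=2^{n+2}\int_{0}^{\infty}\frac{dt}{(2\cosh t)\,(2\cosh(t/n))^{n}} .
\]
The substitution $w=e^{-2t/n}$ turns this into the right side of \eqref{spohn}.
\end{proof}

\medskip

\noindent{\it 2. Many factors}

\begin{theorem}\label{lower}
For all $k\geq2$, all dimensions $d_{j}$ and all norms,
\[
V(N)\geq\frac{\omega}{4}\int_{H_{0}}h .
\]
For the product of $k$ real coordinates, as $k\to\infty$,
\[
\Big(\frac{\sqrt3}{2}-o(1)\Big)U_{k}\leq V(x_{1}\cdots x_{k})\leq U_{k},
\]
where
\[
U_{k}=\pi^{k-\frac32}\,\frac{\Gamma(\frac k2)}{\Gamma(\frac{k+1}{2})}=(1+o(1))\,\pi^{k}\sqrt{\frac{2}{\pi^{3}k}} .
\]
\end{theorem}

\begin{proof}
For $\tau>0$ let
\[
E_{\tau}=\Big\{x:\ \prod_{j=1}^{k}(1+\|x_{j}\|^{2})^{d_{j}}\leq e^{\tau}\Big\}.
\]
Since $\|x_{j}-y_{j}\|^{2}\leq(1+\|x_{j}\|^{2})(1+\|y_{j}\|^{2})$, we have $N(x-y)\leq e^{\tau}$ for $x,y\in E_{\tau}$. So $e^{-\tau/d}E_{\tau}$ is admissible, and $V(N)\geq e^{-\tau}|E_{\tau}|$.

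Put $L=\int_{\R^{k}}h$, and let $t$ be a random vector with density $h/L$. Its coordinates are independent and symmetric. Let
\[
S=\sum_{j}t_{j},\qquad P=\sum_{j}d_{j}\log(1+e^{2t_{j}/d_{j}})=S-\log h(t).
\]
Let $Y$ be an independent exponential variable of mean $1$. Denote the densities of $S$ and $P+Y$ by $f$ and $g$. In the coordinates $\|x_{j}\|^{d_{j}}=e^{t_{j}}$ we find
\[
e^{-\tau}|E_{\tau}|=\omega\int_{\{P\leq\tau\}}e^{P-\tau}\,h\,dt=\omega L\,g(\tau).
\]
Together with \eqref{upper}, this gives
\begin{equation}\label{twosided}
\omega L\sup g\leq V(N)\leq\omega\int_{H_{0}}h=\omega L\,f(0).
\end{equation}

Let $\sigma^{2}$ be the variance of $S$. Integration by parts gives $1=\mathbb E[t_{j}\tanh(t_{j}/d_{j})]\leq\mathbb E\,t_{j}^{2}$, so $\sigma^{2}\geq2$. The variable $-\log h(t)$ is a sum of even $1$-Lipschitz functions of the separate coordinates. So it is uncorrelated with $S$ and has variance at most $\sigma^{2}$. Hence $P+Y$ has variance at most $2\sigma^{2}+1\leq\frac52\sigma^{2}$.

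Among densities with a given supremum, the uniform density has the least variance. Thus $\sup g\geq(30\sigma^{2})^{-1/2}$. On the other hand, $f$ is even and log-concave, being a convolution of such densities. Every such density satisfies $f(0)^{2}\sigma^{2}\leq\frac12$; see \cite{Hensley}. So $\sup g\geq f(0)/\sqrt{15}$, and the first assertion follows from \eqref{twosided}.

For $k$ real coordinates we have $\omega L=\pi^{k}$. Each $t_{j}$ has density $\pi^{-1}\sech t$, with characteristic function $\sech(\pi\xi/2)$. Hence
\[
f(0)=\frac{1}{2\pi}\int_{\R}\sech^{k}\frac{\pi\xi}{2}\,d\xi=\pi^{-\frac32}\,\frac{\Gamma(\frac k2)}{\Gamma(\frac{k+1}{2})},
\]
which gives the upper bound $U_{k}$. Each summand of $P$ has the law of $-2\log\cos\theta$ with $\theta$ uniform on $(0,\pi/2)$, and so has variance $\pi^{2}/3$. Apply the central limit theorem to the interval of length $\varepsilon\sqrt{k}$ centred at the mean of $P$, and then let $\varepsilon\to0$. This gives
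\[
\sup g\geq(1-o(1))\sqrt{\frac{3}{2\pi^{3}k}} ,
\]
and \eqref{twosided} gives the lower bound.
\end{proof}

\begin{remark}
The norm form of a number field with $r_{1}$ real and $r_{2}$ complex places is the case of $r_{1}$ factors $\R$ and $r_{2}$ factors $\mathbb C$. Here $\omega L=\pi^{r_{1}+r_{2}}$, and $\sigma^{2}$ is comparable to $r_{1}+r_{2}$. The proof shows that $V(N)$ is comparable to $\pi^{r_{1}+r_{2}}/\sqrt{r_{1}+r_{2}}$, with absolute constants. This determines the order of the largest measure of a set that can be used in Lenstra's criterion \cite{Lenstra}. It does not limit arguments which use more than the measure of one set, such as packing densities or Zimmert's analytic bounds for ideal classes \cite{Zimmert}.
\end{remark}

\end{document}
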